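\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\tM}{\widetilde M}
\newcommand{\trho}{\tilde\rho}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Finite images of real submanifolds]{An elementary proof of the
Ebenfelt--Rothschild theorem on finite images of real submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Ebenfelt and Rothschild for a finite
holomorphic mapping to send a real-analytic submanifold transversally onto a
submanifold. Smoothness and transversality are read off together from the lowest
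order term of one polynomial identity. The assertions about manifolds of finite
type are proved directly from the definition by Lie brackets.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper is concerned with the image of a real-analytic submanifold
$M\subset\C^N$ under a germ of a holomorphic mapping
$H\colon(\C^N,0)\to(\C^N,0)$ that is \emph{finite}, meaning that $0$ is an
isolated point of $H^{-1}(0)$. Ebenfelt and Rothschild \cite{ER07}, extending
work of Baouendi and Rothschild on hypersurfaces \cite{BR92}, found a criterion
for $H(M)$ to be a submanifold to which $H$ is transversal. The complex-analytic
part of their argument gave rise to the ``pull-back problem'' studied in
\cite{Leb08}, \cite{Den16}, \cite{GR20}, and elsewhere. Our purpose is to give a
simpler proof of their whole theorem, including the parts that \cite{ER07}
quotes from the earlier paper \cite{ER06}.

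We begin with the notation needed for the statement. Base points are placed at
the origin, and sets and mappings are germs there unless representatives have
been chosen. Let $d$ be the real codimension of $M$. A \emph{defining function}
for $M$ is a real-analytic $\mathbb R^d$-valued function $\rho(Z,\bar Z)$ that
vanishes on $M$ and whose components have independent differentials at $0$. The
\emph{complexifications} of $M$ and $H$ are
\[
\cM=\{(Z,\zeta)\in\C^{2N}:\rho(Z,\zeta)=0\},\qquad
\cH(Z,\zeta)=\bigl(H(Z),\overline{H(\bar\zeta)}\bigr).
\]
Since $H$ is finite, so is $\cH$. We write $H_Z$ and $\rho_Z$ for the matrices of
holomorphic partial derivatives, and $\Jac H=\det H_Z$.

The manifold $M$ is \emph{generic} if $\rho_Z(0)$ has rank $d$. In that case no
nonzero holomorphic germ vanishes on $M$, and the $(1,0)$ and $(0,1)$ vectors
tangent to $M$ form bundles $T^{1,0}M$ and $T^{0,1}M$ of rank $N-d$ (see
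\cite{BER99}). Their smooth sections generate a complex Lie algebra $\g_M$, and
$M$ has \emph{finite type} at $0$ if $\g_M(0)=\C T_0M$.

Let $\tM$ be a second submanifold, with defining function $\trho$. The mapping
$H$ is \emph{transversal} to $\tM$ at $0$ if $T_0\tM+dH(T_0\C^N)=T_0\C^N$.
Equivalently, the components of $\trho\circ H$ have independent differentials at
$0$. When $\tM$ is generic, $H$ is \emph{CR transversal} to it at $0$ if
$T^{1,0}_0\tM+dH(T^{1,0}_0\C^N)=T^{1,0}_0\C^N$. This says that the rows of
$\trho_Z(0)H_Z(0)$ are independent, so it implies transversality.

\begin{Thm}[{\cite[Theorem 1.1]{ER07}}]\label{t:main}
For a real-analytic submanifold $M\subset\C^N$ through $0$ and a finite
holomorphic germ $H\colon(\C^N,0)\to(\C^N,0)$, consider the conditions
\begin{itemize}
\item[(i)] $H(M)$ is a germ of a real-analytic submanifold;
\item[(ii)] $\cH^{-1}(\cH(\cM))=\cM$.
\end{itemize}
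If no proper complex analytic subvariety through $0$ contains $M$, then
\begin{equation}\label{e:first}
\text{{\rm(i)} holds and $H$ is transversal to $H(M)$ at $0$}
\iff\text{{\rm(ii)}}.
\end{equation}
If $M$ is generic and has finite type at $0$, then
\begin{equation}\label{e:second}
\text{{\rm(i)} holds and $H(M)$ is generic}\iff\text{{\rm(ii)}},
\end{equation}
and either side of \eqref{e:second} implies that $H(M)$ has finite type at $0$
and that $H$ is CR transversal to $H(M)$ there.
\end{Thm}

\begin{Rem}
In the last clause of the statement in \cite{ER07}, the left side of
\eqref{e:second} is referred to simply as (i). Genericity of $H(M)$ has to be
understood there: the conclusions presuppose it, and it does not follow from (i)
alone \cite[Example 1.6]{ER07}.
\end{Rem}

The theorem has two substantial steps. The first is to deduce smoothness and
transversality from (ii). In \cite{ER07} this is done by comparing numbers of
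preimages with dimensions of local algebras, and then bringing the mapping to a
normal form. Denkowski \cite{Den16} reproved the smoothness of the complex image
using improper intersection multiplicities and Lelong numbers. One can also argue
by flatness (see Remark \ref{r:flat}). The proof in Section \ref{s:complex} needs
none of these theories, nor even the fact that $\cH(\cM)$ is an analytic set. It
applies the product rule and Taylor's formula to the characteristic polynomial of
a defining function, and obtains both conclusions at once.

The second step is to show that finite type forces transversality and passes to
the image. For this, \cite{ER07} invokes Theorem 1.1 and Proposition 2.3 of
\cite{ER06}. Ebenfelt and Son \cite{ES12} later proved a more general
transversality theorem. They combine a divisibility property of $\Jac H$ with
unique factorization, normal coordinates, and the characterization of finite type
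by iterated Segre mappings. In Section \ref{s:type} we keep their first two
ingredients and replace the other two by differentiating one irreducible factor.

Beyond calculus and the basic properties of generic manifolds listed above, we use
only two textbook facts: a finite germ is a branched covering, and convergent
power series factor uniquely.

\section{Finite images of complex manifolds}\label{s:complex}

The description of a finite germ $f\colon(\C^k,0)\to(\C^k,0)$ as a branched
covering is classical (see e.g.\ \cite[Chapter 15]{Rud80}). We use it in the
following form. There are arbitrarily small neighborhoods $U$ and $V$ of $0$ such
that $f\colon U\to V$ is proper, open and onto, with $f^{-1}(0)=\{0\}$. In
particular, images of set germs are well defined. The regular values are dense in
$V$, they all have the same number $m$ of preimages, and no point has more. If $u$
is holomorphic on $U$, then the coefficients of its \emph{characteristic
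polynomial}
\[
\prod_{z\in f^{-1}(w)}(s-u(z))=s^m+\sigma_1(w)s^{m-1}+\dots+\sigma_m(w),
\]
defined at first for regular values $w$, extend holomorphically to $V$ by Riemann's
extension theorem. By continuity,
\begin{equation}\label{e:char}
u^m+(\sigma_1\circ f)\,u^{m-1}+\dots+\sigma_m\circ f=0\quad\text{on }U.
\end{equation}

The first step in the proof of Theorem \ref{t:main} is the following version of
\cite[Theorem 2.1]{ER07}.

\begin{Thm}\label{t:complex}
Let $f\colon(\C^k,0)\to(\C^k,0)$ be a finite holomorphic germ, and let $X$ be a
complex submanifold of codimension $q$ through $0$. Suppose that $f^{-1}(f(X))=X$
and $\Jac f|_X\not\equiv0$. Then there are holomorphic germs $g_1,\dots,g_q$
vanishing on $f(X)$ such that $g_1\circ f,\dots,g_q\circ f$ have independent
differentials at $0$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{t:complex}]
Put $Y=f(X)$. Take $U$ so small that $f^{-1}(Y)=X$ in $U$, the noncritical points
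of $f$ are dense in $X$, and $X$ is the zero set of $q$ holomorphic functions on
$U$ with independent differentials. Let $u$ be any one of these functions, and let
$\sigma_1,\dots,\sigma_m$ be as above.

\begin{Lem}\label{l:order}
For $|\alpha|<j$, the derivative $\partial^\alpha\sigma_j$ vanishes on $Y$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{l:order}]
Near a regular value, $f$ has $m$ local inverses $\psi_1,\dots,\psi_m$, and
$(-1)^j\sigma_j$ is a sum of products of $j$ of the functions $u\circ\psi_\nu$.
Each of these functions vanishes on $Y$, because $f^{-1}(Y)=X$. When such a
product is differentiated fewer than $j$ times, every term keeps an
undifferentiated factor. Hence $\partial^\alpha\sigma_j$ vanishes at all regular
values lying in $Y$.

It remains to see that these are dense in $Y$. Given an open set $W$ meeting $Y$,
choose $w\in W\cap Y$ with as many noncritical preimages as possible. Suppose that
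$w$ also has a critical preimage $z$. Then $z\in X$, so there are noncritical
points $z'\in X$ arbitrarily close to $z$. By the inverse function theorem,
$f(z')\in W\cap Y$ has a noncritical preimage near each noncritical preimage of
$w$, and $z'$ is one more. This contradicts the choice of $w$, so $w$ is a regular
value.
\end{proof}

Returning to the theorem, let $v\in\C^k$ be a vector such that
\begin{equation}\label{e:v}
d(g\circ f)_0(v)=0\quad\text{for every holomorphic germ $g$ vanishing on $Y$.}
\end{equation}
We claim that $du_0(v)=0$. Let $D$ denote differentiation along the constant
vector $df_0(v)$. By Lemma \ref{l:order} we may take $g=D^{j-1}\sigma_j$ in
\eqref{e:v}, which gives $D^j\sigma_j(0)=0$. The lemma also shows that $\sigma_j$
vanishes to order at least $j$ at $0$. Since $f(tv)=t\,df_0(v)+O(t^2)$, Taylor's
formula yields
\[
\sigma_j(f(tv))=\frac{t^j}{j!}D^j\sigma_j(0)+O(t^{j+1})=O(t^{j+1}).
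\]
As $u(tv)=O(t)$, every term of \eqref{e:char} after the first is $O(t^{m+1})$ at
the point $tv$. Therefore $u(tv)^m=O(t^{m+1})$, which proves the claim.

The claim applies to each of the $q$ functions $u$. Thus the common kernel of the
covectors $d(g\circ f)_0$ in \eqref{e:v} lies in $T_0X$. It has codimension at
least $q$, so $q$ of these covectors are independent.
\end{proof}

\begin{Rem}
Symmetric functions of the fibres have been used on this problem before. The
characteristic polynomial appears in the treatment of curves in
\cite[Lemma 4.3]{ER07}, and Lebl \cite{Leb08} uses its first coefficient to show
that normality passes from $X$ to $f(X)$. Carrying an order of vanishing from
general points to all points by differentiation is familiar from the
Zariski--Nagata theorem on symbolic powers. What we add is the observation that
the derivatives of order $j-1$ of the $\sigma_j$ already supply enough equations
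for the image.
\end{Rem}

\begin{Rem}\label{r:flat}
For comparison, the standard algebraic route runs as follows. A finite mapping
between equidimensional manifolds is flat \cite[Theorem 23.1]{Mat86}. Hence the
scheme-theoretic preimage of the variety $f(X)$ has no embedded components. It is
generically reduced by the Jacobian hypothesis, so it is reduced, and regularity
then descends \cite[Theorem 23.7]{Mat86}. See \cite{Asg26} for the pull-back
problem in this language. That argument is brief once the theory of flatness and
depth is available. The proof above uses no part of this theory, not even the
equality of $m$ with the dimension of the local algebra of $f$.
\end{Rem}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}
Note first that if $H(M)$ is a submanifold, then it has the same dimension as $M$.
Indeed, $H|_M$ has finite fibres, so by the rank theorem it is an immersion
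wherever its rank is largest. This gives $\dim H(M)\ge\dim M$, and Sard's theorem
gives the opposite inequality.

Assume the left side of \eqref{e:first}, and let $\trho$ be a defining function
for $H(M)$. By transversality and the equality of dimensions, $\trho\circ H$ is a
defining function for $M$. Complexifying, we find that $\cM$ is the full preimage
under $\cH$ of the set $\{\trho(Z,\zeta)=0\}$. This implies (ii).

Conversely, assume (ii). Since $\Jac H\not\equiv0$ and $M$ lies in no proper
subvariety, the function $\Jac\cH(Z,\bar Z)=|\Jac H(Z)|^2$ does not vanish
identically on $M$. So Theorem \ref{t:complex} applies to $\cH$ and $\cM$, and
provides germs $g_1,\dots,g_d$. The functions $g_j(Z,\bar Z)$ vanish on $H(M)$.
Their compositions with $H$ are the functions $(g_j\circ\cH)(Z,\bar Z)$, whose
differentials at $0$ are independent over $\C$. Among the $2d$ real and imaginary
parts of the $g_j(Z,\bar Z)$ we can therefore choose $d$ functions
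$\trho=(\trho_1,\dots,\trho_d)$ such that $\trho\circ H$ has rank $d$ at $0$. Then
$\trho$ also has rank $d$, so it defines a real-analytic submanifold $\tM$, and
$H$ is transversal to $\tM$. The preimage $H^{-1}(\tM)$ is a submanifold of
codimension $d$ containing $M$, hence equal to $M$. Since $H$ is onto, $H(M)=\tM$.
This proves \eqref{e:first}.

Now let $M$ be generic and of finite type at $0$. Being generic, $M$ lies in no
proper subvariety, so \eqref{e:first} is available. If (ii) holds, then
$\trho\circ H$ is a defining function for the generic manifold $M$. Thus
$\trho_Z(0)H_Z(0)$ has rank $d$, hence so does $\trho_Z(0)$, and $H(M)$ is
generic. Conversely, let $H(M)$ be a generic real-analytic submanifold. Its
codimension is $d$, so Proposition \ref{p:type} below shows that it has finite
type at $0$ and that $H$ is CR transversal to it. In particular $H$ is transversal
to $H(M)$, and (ii) follows from \eqref{e:first}. This proves \eqref{e:second}
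and the final assertion.
\end{proof}

\section{Mappings from manifolds of finite type}\label{s:type}

It remains to prove the following statement. Its first conclusion is the
real-analytic case of \cite[Theorem 1.1]{ES12}, and its second is contained in
\cite[Proposition 2.3]{ER06}. Neither result is used in the proof.

\begin{Pro}\label{p:type}
Let $M$ and $\tM$ be generic real-analytic submanifolds of codimension $d$ through
$0$ in $\C^N$, with $M$ of finite type at $0$. Let $H\colon(\C^N,0)\to(\C^N,0)$ be
holomorphic, with $H(M)\subset\tM$ and $\Jac H\not\equiv0$. Then $H$ is CR
transversal to $\tM$ at $0$, and $\tM$ has finite type at $0$.
\end{Pro}

Let $R$ be the ring of germs at $0$ of complex-valued real-analytic functions on
$M$. It is a ring of convergent power series, so it has unique factorization. An
element of $R$ is called \emph{CR} if the $(0,1)$ vector fields on $M$ annihilate
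it.

\begin{Lem}\label{l:unit}
Let $M$ be generic and of finite type at $0$. If a real-valued germ $\delta\in R$
divides a nonzero CR germ $J\in R$, then $\delta(0)\ne0$.
\end{Lem}

\begin{proof}
We use the classical observation, from Darboux's theory of first integrals, that a
vector field preserves the irreducible factors of any function it annihilates.
Suppose that $\delta(0)=0$, and let $h$ be an irreducible factor of $\delta$.
Write $J=h^rb$ with $r\ge1$ and $h\nmid b$. For every real-analytic $(0,1)$ field
$L$ on $M$,
\[
0=LJ=h^{r-1}(rb\,Lh+h\,Lb),
\]
so $h$ divides $Lh$. Because $\delta$ is real, $\bar h$ is also an irreducible
factor of $\delta$. Hence $\bar h$ divides $L\bar h$, that is, $h$ divides
$\bar Lh$.

The real-analytic fields $T$ with $Th\in hR$ form a Lie algebra, which thus
contains every $L$ and $\bar L$. Smooth $(0,1)$ fields are combinations of
real-analytic ones with smooth coefficients, so finite type implies that the
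values $T(0)$ fill $\C T_0M$. Let $e\ge1$ be the order of $h$ at $0$. Choose $T$
so that the derivative along $T(0)$ of the lowest homogeneous part of $h$ is
nonzero. Then $Th$ has order $e-1$ and cannot be a multiple of $h$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:type}]
We start with the divisibility found by Ebenfelt and Son
(cf.\ \cite[Lemma 3.1]{ES12}). Let $\rho$ and $\trho$ be defining functions for
$M$ and $\tM$. Then $\trho\circ H=a\rho$ for a real-analytic real $d\times d$
matrix $a$, and differentiation gives $(\trho_Z\circ H)H_Z=a\rho_Z$ on $M$.
Complete $\trho_Z(0)$ to an invertible matrix by a constant block $E$ of $N-d$
rows. On $M$ we have
\[
\begin{pmatrix}\trho_Z\circ H\\ E\end{pmatrix}H_Z=
\begin{pmatrix}a&0\\0&I\end{pmatrix}
\begin{pmatrix}\rho_Z\\ EH_Z\end{pmatrix}.
\]
Taking determinants shows that the real-valued germ $\det a|_M$ divides the
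nonzero CR germ $\Jac H|_M$. By Lemma \ref{l:unit}, $a(0)$ is invertible. Hence
$\trho_Z(0)H_Z(0)=a(0)\rho_Z(0)$ has rank $d$, and $H$ is CR transversal to $\tM$.

For the second conclusion, consider the smooth fields $T$ on $M$ for which there
are finitely many smooth functions $c_i$ on $M$ and fields $T_i\in\g_{\tM}$ with
\[
T(\varphi\circ H)=\sum_i c_i\,(T_i\varphi)\circ H
\quad\text{for all smooth functions $\varphi$ on $\tM$.}
\]
These include the $(1,0)$ and $(0,1)$ fields, because $H$ is holomorphic. They are
also closed under brackets: if $S$ is another such field, with data $b_l$ and
$S_l$, then $[T,S]$ has the coefficients $Tb_l$, $-Sc_i$, $c_ib_l$ with the
respective fields $S_l$, $T_i$, $[T_i,S_l]$. So they include all of $\g_M$, and
therefore $dH(\C T_0M)\subset\g_{\tM}(0)$.

By the first conclusion we may take $\rho=\trho\circ H$, so that
$\partial\rho=\partial\trho\circ dH$. The linear map
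$\partial\rho\colon\C T_0M\to\C^d$ has kernel $T^{1,0}_0M\oplus T^{0,1}_0M$, so it
is onto by a dimension count. Given $\tilde v\in\C T_0\tM$, choose $v\in\C T_0M$
with $\partial\rho(v)=\partial\trho(\tilde v)$. Then $\partial\trho$ annihilates
$\tilde v-dH(v)$, whence
\[
\tilde v-dH(v)\in T^{1,0}_0\tM\oplus T^{0,1}_0\tM\subset\g_{\tM}(0).
\]
Thus $\tilde v\in\g_{\tM}(0)$, and $\tM$ has finite type at $0$.
\end{proof}

\end{document}
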